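\documentclass{amsart}
\usepackage{amssymb}
\title{The Zariski problem for nodal curves on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{abstract}
We prove that the complement of an irreducible nodal curve on a complex $K3$
surface is simply connected whenever the class of the curve is primitive and
has positive square. For geometric genus at least two this follows from a
theorem of Nori. His hypothesis fails for rational curves, which are the main
case here. On a general polarized $K3$ surface we obtain the same conclusion
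for curves in the primitive class with arbitrary singularities and geometric
genus at most $23$.

The proof specializes to an elliptic $K3$ surface and shows that, on an
infinite cyclic cover of a neighborhood of a nodal fiber, the curve becomes a
union of sections of a conic bundle. The method also treats curves of
anticanonical degree one on the plane blown up at nine points.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Consider an irreducible curve $C$ on a complex $K3$ surface $X$ whose only
singularities are $\delta$ nodes. If $h$ is its geometric genus, then
$C^2=2h+2\delta-2$. Zariski \cite{Zar} asserted, and Fulton \cite{Ful} and
Deligne \cite{Del} proved, that the complement of a nodal curve in the plane
has abelian fundamental group. We study the same problem on $X$. The group
$H_1(X\setminus C)$ is cyclic of order the divisibility of $[C]$, so for a
primitive class the question is whether $X\setminus C$ is simply connected.

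\begin{thm}[Main Theorem]\label{main}
Let $X$ be a complex $K3$ surface and let $C\subset X$ be an irreducible nodal
curve with $C^2>0$ whose class is primitive. Then
\[
\pi_1(X\setminus C)=1.
\]
\end{thm}

For example, let $(X,H)$ be a general primitively polarized $K3$ surface of
genus $g$, so that $H^2=2g-2$. The rational curves in $|H|$ are nodal by a
theorem of Chen \cite{Chen}. They are counted by the Yau--Zaslow formula
\cite{YZ,BL}, which gives $324$, $3200$, $25650,\dots$ for $g=2,3,4,\dots$.
The complement of each of them is a simply connected affine surface, and so has
the homotopy type of a bouquet of $21+g$ two-spheres.

On a general surface we need no assumption on the singularities.

\begin{thm}\label{general}
Let $(X,H)$ be a general primitively polarized $K3$ surface of genus $g\ge2$.
Every reduced and irreducible curve in $|H|$ of geometric genus at most $23$
has simply connected complement.
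\end{thm}

The closest earlier result that we know of is the following theorem of Nori;
see \cite{Lib} for a survey of the subject.

\begin{thm}[{\cite[Proposition 3.27]{Nori}}]\label{nori}
Let $D$ and $E$ be curves meeting transversally on a smooth projective surface
$X$, with $E$ possibly empty. Suppose that $D$ is nodal and that the
self-intersection of each component of $D$ is greater than twice its number of
nodes. Then the kernel of
$\pi_1(X\setminus(D\cup E))\to\pi_1(X\setminus E)$ is abelian.
\end{thm}

On a $K3$ surface $C^2-2\delta=2h-2$. So Theorem \ref{nori} gives the Main
Theorem for $h\ge2$, and says nothing about elliptic or rational curves. Taking
$E=C$ in Theorem \ref{nori}, we can also combine the two results.

\begin{cor}
Let $C$ be as in the Main Theorem and let $C\cup D$ be a nodal curve in which
every component of $D$ has geometric genus at least two. Then
$\pi_1(X\setminus(C\cup D))$ is abelian.
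\end{cor}

Let us recall where Nori's inequality comes from. Take a finite Galois cover
of $X$ branched along $C$. Its group is generated by the inertia groups of the
curves lying over $C$. If two of these curves meet, then their inertia groups
commute, because the local fundamental group at a node is abelian. The number
$C^2-2\delta$ is the degree of the normal bundle of the normalization of $C$.
When it is positive, the curves over $C$ have positive square, and any two of
them meet by the Hodge index theorem. Nori's weak Lefschetz theorem carries
this idea over to infinite covers. For a rational curve on a $K3$ surface the
degree is $-2$ and the argument breaks down. Complements of ADE configurations
of smooth rational curves have been studied by other methods \cite{KZ,SZ}, but
those configurations are contractible and ours is big and nef.

We use instead the specialization of Bryan and Leung \cite{BL} to an elliptic
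$K3$ surface with a section $S$ and $24$ nodal fibers, on which $C$ breaks into
$S$ and a sum of fibers. Chen \cite{Chen} used the same specialization to prove
nodality. If the limit omits some nodal fiber, then that fiber is a sphere
meeting $C$ once, and the theorem follows. For large $g$, however, the limit
can contain all $24$ nodal fibers with high multiplicities. There is then no
obvious sphere of this kind, and the usual semicontinuity of fundamental groups
does not apply because the limit is not reduced.

As in \cite{BL}, we unroll a nodal fiber into a chain of rational curves. A
neighborhood of a long piece of the chain deforms to a conic bundle
$uv=\prod(w-w_k)$. The main point is that, whatever the multiplicity of the
fiber, the lifts of $C$ are \emph{sections} of this conic bundle
(Proposition \ref{sections}). A section is described by distributing the
factors $w-w_k$ between $u$ and $v$. From this description we read off two
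relations in the fundamental group. Together with the monodromy of the elliptic
fibration, they force the meridian of $C$ to be trivial.

The same argument applies near a rational elliptic surface.

\begin{thm}\label{rational}
Let $Y$ be the blow-up of $\P^2$ at nine very general points. Every reduced and
irreducible curve $C\subset Y$ with $-K_Y\cdot C=1$ and geometric genus at most
$11$ has simply connected complement.
\end{thm}

The bounds $23$ and $11$ are one less than the numbers of nodal fibers.

We do not treat rational curves in imprimitive classes, or unions of several
rational curves. Some hypothesis is needed for unions, since the fundamental
group of the complement of three nodal fibers of an elliptic $K3$ surface maps
onto a free group of rank two. It is natural to ask whether every nodal curve
on a $K3$ surface of Picard number one has a complement with abelian
fundamental group. This bears on rational self-maps of $K3$ surfaces, which are
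branched only over rational curves (see \cite{Ded}).

In Section \ref{sec:deg} we set up the degeneration. In Section \ref{sec:comp}
we deduce Theorems \ref{main} and \ref{general} from a local statement, which
is proved in Section \ref{sec:local}. Section \ref{sec:rat} contains the proof
of Theorem \ref{rational}.

\section{Elliptic degenerations and the definition of $K_n$}\label{sec:deg}

In this section we fix a setting that covers both $K3$ surfaces and rational
surfaces, and we introduce the subgroup in which the computation takes place.

\begin{definition}\label{deg}
An \emph{elliptic degeneration} consists of the following data.
\begin{enumerate}
\item A smooth family $\X\to T$ of simply connected compact K\"ahler surfaces
over a polydisc. The central fiber has an elliptic fibration
$\pi:X_0\to\P^1$ with a section, whose singular fibers are $e>0$ irreducible
nodal curves $N_1,\dots,N_e$. We write $f$ for the class of a fiber.
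\item A nowhere vanishing relative holomorphic $2$-form $\sigma$ on a
neighborhood $\mathcal N$ of $N_1\cup\dots\cup N_e$ in $\X$.
\item A sequence $t_n\to0$ in $T$ such that $X_n=X_{t_n}$ has no effective
divisor of class $f$ contained in $\mathcal N$.
\item Reduced and irreducible curves $C_n\subset X_n$ in a fixed homology class
$\gamma$ with $\gamma\cdot f=1$.
\end{enumerate}
\end{definition}

We shrink $T$ and pass to subsequences freely. We fix a smooth trivialization
$\X\cong X_0\times T$ and use it to identify every $X_n$ with $X_0$ as a smooth
manifold.

The curves $C_n$ have bounded area, so by Bishop's theorem we may assume that
they converge to an effective divisor $C_0$ on $X_0$. Since $C_0\cdot f=1$,
\[
C_0=S+(\text{a sum of fibers})
\]
for a section $S$. Because $S$ has multiplicity one, $C_n$ is a single smooth
sheet converging smoothly to $S$ away from the fibers in $C_0$. We will often
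use the following consequence of convergence.
\begin{itemize}
\item[$(*)$] If maps $\iota_n$ from a compact polyhedron converge uniformly to
a map $\iota$ with image in $X_0\setminus C_0$, then $\iota_n$ and $\iota$ are
homotopic maps into $X_n\setminus C_n$ for large $n$.
\end{itemize}

\begin{definition}
Let $F$ be a smooth fiber not contained in $C_0$. Let $F^\circ$ be the
complement in $F$ of a small open disc around $F\cap S$, with a base point on
its boundary. For large $n$ we define
\[
K_n=\operatorname{Im}\bigl(\pi_1(F^\circ)\to\pi_1(X_n\setminus C_n)\bigr),
\]
and we write $c\in K_n$ for the boundary loop. For a nonseparating simple
closed curve $a\subset F^\circ$, we write $Q_a\subset F^\circ$ for the pair of
pants obtained by removing an open annular neighborhood of $a$.
\end{definition}

\begin{lem}\label{abelian}
If $K_n$ is abelian, then $X_n\setminus C_n$ is simply connected.
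\end{lem}

\begin{proof}
The boundary loop is a commutator in $\pi_1(F^\circ)$, so $c=1$. This loop is
a meridian of $C_n$. Since $X_n$ is simply connected and $C_n$ is irreducible,
a meridian normally generates $\pi_1(X_n\setminus C_n)$.
\end{proof}

Choose disjoint small closed discs around the points $\pi(N_i)$, and let
$U_i\subset X_0$ be their preimages. We may assume that
$U_i\times T\subset\mathcal N$ and that $U_i$ contains no fiber of $C_0$ other
than possibly $N_i$.

\begin{lem}\label{disc}
Suppose that each $C_n$ has geometric genus less than $e$. After passing to a
subsequence, there is an $i$ such that the part of the normalization of $C_n$
lying over $U_i$ is a disc for every $n$.
\end{lem}

\begin{proof}
For large $n$ the curve $C_n$ meets $\partial U_i$ transversally in one circle.
So the part of the normalization over $U_i$ is a compact surface with one
boundary circle. It is connected because the normalization is connected. These
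$e$ surfaces are disjoint, so the sum of their genera is less than $e$, and one
of them has genus zero.
\end{proof}

\section{Computation of the fundamental group}\label{sec:comp}

\begin{thm}\label{degthm}
Consider an elliptic degeneration in which each $C_n$ has geometric genus less
than $e$. Then $X_n\setminus C_n$ is simply connected for infinitely many $n$.
\end{thm}

\begin{proof}
Take the nodal fiber given by Lemma \ref{disc}. The result of Section
\ref{sec:local} (Theorem \ref{local}) is that, after passing to a subsequence,
we can choose $F$ and $a\subset F^\circ$ so that for large $n$
\begin{enumerate}
\item[(i)] the image of $\pi_1(Q_a)$ in $K_n$ is abelian, and
\item[(ii)] the quotient of $K_n$ by the normal closure of $c$ in $K_n$ is
cyclic.
\end{enumerate}

The monodromy group of an elliptic fibration over $\P^1$ whose singular fibers
are $e>0$ irreducible nodal curves is all of $SL(2,\Z)$ \cite[Part II]{Moi}.
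Hence there is a loop in $\P^1$, based at $\pi(F)$, whose monodromy
$\psi:F^\circ\to F^\circ$ takes $a$ to a curve $a'$ with $a\cdot a'=\pm1$. We
choose the loop to avoid the images of the singular fibers and of the fibers in
$C_0$. Transporting $F^\circ$ around it gives a homotopy in $X_0\setminus C_0$
from the inclusion of $F^\circ$ to its composition with $\psi$. For large $n$
this homotopy misses $C_n$. By (i), the image of $\pi_1(Q_{a'})$ in $K_n$ is
then also abelian.

After an isotopy of $F^\circ$, the curves $a$ and $a'$ meet transversally in
one point. So $\pi_1(Q_a)$ and $\pi_1(Q_{a'})$ generate $\pi_1(F^\circ)$. Both
contain the boundary loop, and therefore $c$ is central in $K_n$. By (ii),
$K_n$ is cyclic modulo a central subgroup, so it is abelian. Now apply Lemma
\ref{abelian}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\mathcal F_g$ be the moduli space of primitively polarized $K3$ surfaces
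of genus $g$, which is irreducible \cite[Chapter 6]{Huy}. Let
$\mathcal B\subset\mathcal F_g$ be the set where the conclusion fails. An
algebraic family of complex varieties is topologically locally trivial over
each piece of some finite stratification of its base
\cite[Corollaire 5.1]{Ver}. Apply this to the family of complements of curves
in $|H|$. Being reduced and irreducible of geometric genus at most $23$ is also
a constructible condition. It follows that $\mathcal B$ is constructible, and
we must show that it contains no nonempty Zariski open set.

Suppose that it does. Let $X_0$ be an elliptic $K3$ surface with a section $S$
and $24$ nodal fibers, and put $\gamma=[S]+gf$. This class is primitive, of
square $2g-2$. Let $\X\to T$ be the $19$-dimensional local family of
deformations on which $\gamma$ remains algebraic. A very general member has
Picard group $\Z\gamma$, and by the local Torelli theorem it lies in
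$\mathcal B$. Choose a sequence of such members $X_n$ converging to $X_0$. They
contain no divisor of class $f$, and each contains a reduced and irreducible
curve $C_n$ of class $\gamma$ and genus at most $23$ whose complement is not
simply connected. This is an elliptic degeneration contradicting Theorem
\ref{degthm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $h\ge2$, then $\pi_1(X\setminus C)$ is abelian by Theorem \ref{nori}, and it
is trivial since $[C]$ is primitive. So let $h\le1$.

We deform $(X,C)$ by the standard dimension count (see
\cite[Chapter 13]{Huy}). The normalization $\nu:\tilde C\to X$ is an immersion
with normal bundle $K_{\tilde C}$. Consider the space of deformations of $\nu$
to maps from curves of genus $h$ into the fibers of the $20$-dimensional
Kuranishi family of $X$. Its dimension at $\nu$ is at least
$20+\chi(K_{\tilde C})=19+h$. It maps to the smooth $19$-dimensional locus
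where $[C]$ remains algebraic, and the fiber through $\nu$ has dimension at
most $h^0(K_{\tilde C})=h$. So this map is open at $\nu$.

Hence there are arbitrarily small deformations $(X',C')$ of $(X,C)$, with $C'$
of geometric genus $h$, to which Theorem \ref{general} applies. An immersion
with transverse double points is stable under small perturbations, so
$X'\setminus C'$ is diffeomorphic to $X\setminus C$. This proves the Main
Theorem.
\end{proof}

\section{Analysis near a nodal fiber and the local relations}\label{sec:local}

Fix an elliptic degeneration and a nodal fiber $N=N_i$, and write $U=U_i$. The
goal of this section is the following statement.

\begin{thm}\label{local}
Suppose that the part of the normalization of $C_n$ over $U$ is a disc for
every $n$. After passing to a subsequence, there are a smooth fiber $F$ not
contained in $C_0$ and a nonseparating simple closed curve $a\subset F^\circ$
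such that for large $n$
\begin{enumerate}
\item[(i)] the image of $\pi_1(Q_a)$ in $K_n$ is abelian, and
\item[(ii)] the quotient of $K_n$ by the normal closure of $c$ in $K_n$ is
cyclic.
\end{enumerate}
\end{thm}

Several constants appear, and the order in which we choose them matters. First
comes an integer $b$, which bounds how far a lifted disc extends along the
unrolled fiber. It determines
\begin{equation}\label{constants}
p=b+2,\qquad m=p+2b,\qquad L=8m+10,\qquad M=2L^b,\qquad \eta=\frac1{2M}.
\end{equation}
Next we choose a small radius $\rho$, and finally we take $n$ large. We usually
omit $n$ from the notation.

\subsection{The unrolled fiber}

We have $\pi_1(U)=\Z$. Kodaira's normal form for a nodal fiber with a section
\cite[V.9--10]{BHPV} describes the universal cover $\tilde U$ as follows. For a
suitable coordinate $s$ on the base, $\tilde U$ is covered by charts
$(x_k,y_k)$, $k\in\Z$, with
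\[
x_ky_k=s,\qquad x_{k+1}=1/y_k.
\]
The deck group shifts the index. The preimage of $N$ is an infinite chain of
smooth rational curves $E_k$, where $E_k$ has coordinate $x_k$ and lies in the
charts $k-1$ and $k$. The lifts of $S$ are the discs $S_k=\{x_k=1\}$. For
$s\ne0$ the fiber of $\tilde U$ is $\C^*$ with coordinate $x_0$, and it covers
the fiber $\C^*/s^{\Z}$ of $U$.

The cover $\tilde U\times T$ of $U\times T\subset\X$ inherits a complex
structure. The disc in Theorem \ref{local} lifts to it. Let $\Delta_j$ be the
lift whose boundary is close to that of $S_j$. The preimage of $C_n\cap U$ is
the union of the images of the $\Delta_j$. By the \emph{limit set} of
$\Delta_j$ we mean the set of accumulation points of its images as
$n\to\infty$.

\begin{lem}\label{bounded}
The images of the $\Delta_j$ have bounded diameter. There is an integer $b\ge1$
such that, for every $j$, the limit set of $\Delta_j$ is contained in
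\[
S_j\cup E_{j-b+1}\cup\dots\cup E_{j+b}.
\]
\end{lem}

\begin{proof}
We use a Hermitian metric lifted from $\X$, and by the deck action we may take
$j=0$. The area of $\Delta_0$ is bounded. By Lelong's inequality, a ball of
small fixed radius which is centered on $\Delta_0$ and misses its boundary
contains a definite amount of this area. Since $\Delta_0$ is connected and its
boundary converges, its diameter is bounded.

The limit set is therefore compact, and it lies in the preimage of $S\cup N$.
Outside any smaller neighborhood $\{|s|<s_0\}$ of $N$, the curve $C_n\cap U$ is
eventually a single annulus close to $S$. This annulus contains the boundary
circle, so its lift in $\Delta_0$ is close to $S_0$. Thus the limit set lies in
the union of $S_0$ and finitely many $E_k$.
\end{proof}

Fix this $b$, and define the constants (\ref{constants}). Given numbers $w_k$
for $|k|\le m$, with $w_0=0$, glue $2m+1$ copies of $\C^2$ by the rules
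\begin{equation}\label{model}
x_ky_k=w-w_k,\qquad x_{k+1}=1/y_k.
\end{equation}
Here $w$ is a global function on the resulting surface. The function $x_k$ is
holomorphic on the charts of index at least $k$, and $y_k$ on those of index at
most $k$. For $k\le l$ we have
\begin{equation}\label{products}
x_k=x_l\prod_{k\le i<l}(w-w_i),\qquad x_ky_l=\prod_{k\le i\le l}(w-w_i).
\end{equation}
When all $w_k$ vanish, this surface is the minimal resolution of an $A_{2m}$
singularity. Near its exceptional curve $E=E_{-m+1}\cup\dots\cup E_m$ it agrees
with $\tilde U$, with $w=s$.

The family (\ref{model}) is the standard simultaneous resolution of the
deformations of $A_{2m}$. We use the classical fact that it is a versal
deformation of the germ of the minimal resolution along $E$ (see \cite{Pin} and
\cite[Theorem 1]{KM}). Thus there are holomorphic functions $w_k(t)$ on $T$,
vanishing at $0$, and a neighborhood $\mathcal V$ of $E$ in $\tilde U\times T$
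which is identified with an open subset of the family (\ref{model}) with
$w_k=w_k(t)$. The identification extends the given one at $t=0$. From now on
$w_k$ means $w_k(t_n)$, and we put $\eps=w_1$.

\begin{lem}\label{roots}
For large $n$ we have $\eps\ne0$, and $w_k/\eps\to k$ for $|k|\le m$.
\end{lem}

\begin{proof}
The forms $dx_k\wedge dy_k=dx_k\wedge dw/x_k$ glue to a nowhere vanishing
relative $2$-form $\sigma'$. The function $\sigma/\sigma'$ is holomorphic and
nowhere zero, so it equals a constant $\kappa\ne0$ on the compact connected
curve $E$.

Let $\chi:[0,\infty]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near
$\infty$. For $-m<k\le m$, the equation
\[
w=w_k+\chi(|x_k|)(w_{k-1}-w_k),\qquad x_k\in\P^1,
\]
defines a smooth sphere in the charts $k-1$ and $k$ which specializes to $E_k$.
On it, $\sigma'$ is $w_k-w_{k-1}$ times the fixed form $d\chi\wedge dx_k/x_k$.
So the integral of $\sigma$ over this sphere is
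\[
(2\pi\sqrt{-1}\,\kappa+o(1))(w_k-w_{k-1}).
\]
Each of these spheres projects to a cycle homologous to $N$ in $U$, so the
integral does not depend on $k$.

If the integral is zero, then all $w_k$ vanish. In that case $E_0$ persists as
a holomorphic curve, and its image in $X_n$ contradicts Definition
\ref{deg}(3). Hence the differences $w_k-w_{k-1}$ are nonzero, and their ratios
tend to $1$.
\end{proof}

\begin{rem}
To first order, this translation of the roots is the twisting of the ruled
surface over $N$ that appears in \cite[Section 2]{Chen}.
\end{rem}

\subsection{The lifted discs are sections}

Put $u=x_{-p}$ and $v=y_{p-1}$, so that
\[
uv=\prod_{-p\le k<p}(w-w_k).
\]
In the union of the charts $-p,\dots,p-1$, consider the compact set
\[
\Omega=\{|w|\le\rho,\ |u|\le\eta,\ |v|\le\eta\}.
\]
We write $\Omega_0$ for the corresponding set at $t=0$. As $\rho\to0$ it
shrinks to a subset of $E$. Choose $\rho$ so that
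\begin{equation}\label{rho}
M^2L\rho\le1/4,
\end{equation}
and so that $\mathcal V$ contains $\Omega_0$ and the discs
$S_j\cap\{|s|\le2\rho\}$ for $|j|\le p+b$. Replace $U$ by $\{|s|\le2\rho\}$.
For large $n$ this only removes a collar from each disc $\Delta_j$, and
$\Omega$ lies in $\mathcal V$ and over $U$.

\begin{prop}\label{sections}
Let $|j|\le p+b$. For large $n$, the part of $\Delta_j$ where $|w|\le\rho$ maps
isomorphically onto the disc $\{|w|\le\rho\}$. On it we have
\begin{equation}\label{formula}
x_j=\varphi_j(w)\,\frac{\prod_{k\in I_j}(w-w_k)}{\prod_{j-b\le k<j}(w-w_k)},
\end{equation}
where $I_j\subset\{j-b,\dots,j+b\}$ has $b$ elements and $\varphi_j$ is a
holomorphic function tending uniformly to $1$.
\end{prop}

\begin{proof}
By Lemma \ref{bounded}, for large $n$ the disc $\Delta_j$ lies in $\mathcal V$
and in the charts $j-b,\dots,j+b$. So $w$, $x_{j-b}$ and $y_{j+b}$ are
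holomorphic functions on it. The image of its boundary under $w$ is close to
the circle of radius $2\rho$, traversed once. By the argument principle, $w$
takes each value of modulus less than $3\rho/2$ exactly once, counted with
multiplicity. This proves the first assertion.

Regard $x_{j-b}$ and $y_{j+b}$ as functions of $w$. Their product is
$\prod_{|k-j|\le b}(w-w_k)$, and the $w_k$ are distinct by Lemma \ref{roots}.
Hence
\[
x_{j-b}=\varphi_j(w)\prod_{k\in I_j}(w-w_k)
\]
for some subset $I_j$ and some nowhere vanishing $\varphi_j$. The part of
$\Delta_j$ over the circle $|w|=\rho$ converges to $S_j$, on which
$x_{j-b}=w^b$. So $I_j$ has $b$ elements by the argument principle, and
$\varphi_j\to1$ on the circle. By the maximum principle $\varphi_j\to1$ on the
whole disc. Formula (\ref{formula}) now follows from (\ref{products}).
\end{proof}

We will only look at these sections over a small disc and a segment. Put
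$r=|\eps|/4$ and
\[
D=\{|w|\le r\},\qquad
\ell=\{w=\sqrt{-1}\,\tau\eps:\ \tau\ge1/4,\ |w|\le\rho\}.
\]
The only root in $D$ is $w_0=0$. The segment $\ell$ runs from $\partial D$ to
the circle $|w|=\rho$, nearly at right angles to the row of roots. Over
$D\cup\ell$ the surface (\ref{model}) is contained in chart $0$. There $u$ and
$v$ are $x_0$ and $y_0$ multiplied by nowhere vanishing functions of $w$. For
$|j|<p$, let $u_j(w)$ and $v_j(w)$ be the values of $u$ and $v$ on $\Delta_j$.
They are holomorphic near $D\cup\ell$.

\begin{lem}\label{estimates}
For large $n$ the following statements hold.
\begin{enumerate}
\item If $|j|\ge p$, then $\Delta_j$ does not meet $\Omega$ over $D\cup\ell$.
\item If $|j|<p$, then $|u_j|\le\eta/2$ and $|v_j|\le\eta/2$ on $D\cup\ell$.
\item If $-p<j<p-1$, then $0<|u_{j+1}|\le|u_j|/4$ on $\partial D\cup\ell$.
\item Each $u_j$ either has no zero in $D$ or has only a simple zero at $0$.
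The second case occurs for $j=p-1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{roots}, for large $n$ we have
\begin{align*}
|w|/2&\le|w-w_k|\le(4m+5)|w|&&\text{on }\partial D\cup\ell,\text{ for }|k|\le m,\\
|\eps|/2&\le|w-w_k|\le(m+1)|\eps|&&\text{on }D,\text{ for }0<|k|\le m.
\end{align*}
In each line, any two of the factors $|w-w_k|$ have ratio at most $L$, and each
is at most $L\rho<1$. The numerator and denominator in (\ref{formula}) both
have $b$ factors. So, for $|j|\le p+b$,
\begin{equation}\label{size}
M^{-1}\le|x_j|\le M\quad\text{on }\Delta_j
\end{equation}
over $\partial D\cup\ell$. If also $|j|>b$, then $w_0$ does not occur in
(\ref{formula}), and (\ref{size}) holds over $D$ as well.

For $p\le j\le p+b$, (\ref{products}) and (\ref{size}) give
$|1/v|=|x_p|\le|x_j|\le M$, so $|v|>\eta$. For $-p-b\le j\le-p$ they give
$|u|\ge|x_j|\ge M^{-1}>\eta$. For $|j|>p+b$, the limit set of $\Delta_j$ is
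disjoint from $\Omega_0$ by Lemma \ref{bounded}. The bound on diameters leaves
only finitely many such $j$ to consider. This proves (1).

For $|j|<p$ we have, on $\Delta_j$,
\[
u_j=x_j\prod_{-p\le k<j}(w-w_k),\qquad
v_j=x_j^{-1}\prod_{j\le k<p}(w-w_k).
\]
Both products are nonempty. On $\partial D\cup\ell$ it follows from
(\ref{rho}) and (\ref{size}) that $|u_j|$ and $|v_j|$ are at most
$ML\rho\le\eta/2$, and that $|u_{j+1}/u_j|\le M^2L\rho\le1/4$. This proves (3),
and (2) follows by the maximum principle.

The first assertion of (4) holds because $u_jv_j$ has only a simple zero at $0$
in $D$. For $j=p-1=b+1$, the bound (\ref{size}) holds over $D$ and the product
in the formula for $u_j$ contains the factor $w$. So $u_j(0)=0$.
\end{proof}

\subsection{The two relations}

Let $\Omega^*$ be the part of $\Omega$ over $D\cup\ell$ with the sections
$\Delta_j$, $|j|<p$, removed. By Lemma \ref{estimates}(1), the covering map
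sends $\Omega^*$ into $X_n\setminus C_n$. For $w\ne0$ in $D\cup\ell$, the fiber
of $\Omega$ is a closed annulus $A_w$ with coordinate $u$. The fiber $A_w^*$ of
$\Omega^*$ is obtained from it by removing the interior points $u_j(w)$. By
Lemma \ref{estimates}(3), these punctured annuli form a trivial bundle over
$\ell$.

By Lemma \ref{estimates}(4) there is a smallest index $j_0>-p$ with
$u_{j_0}(0)=0$. For $w\in\ell$ put
\[
P_w=\{u:\ 1/2\le|u/u_{j_0}(w)|\le2,\ u\ne u_{j_0}(w)\}.
\]
This once-punctured annulus is contained in $A_w^*$ by parts (2) and (3) of
the lemma.

\begin{lem}\label{first}
For $w\in\ell$, the image of $\pi_1(P_w)$ in $\pi_1(\Omega^*)$ is abelian.
\end{lem}

\begin{proof}
The $P_w$ form a trivial bundle over $\ell$, so it is enough to treat the
endpoint of $\ell$ on $\partial D$. Write $u_{j_0}(w)=w\,\theta(w)$, where
$\theta$ has no zero on $D$, and put $\zeta=u/\theta(w)$. In the coordinates
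$(w,\zeta)$ the section $\Delta_{j_0}$ is the line $\zeta=w$. Consider
\[
V=\{|w|\le r,\ r/2\le|\zeta|\le2r\}.
\]
On the part of $V$ over $\partial D$ we have $|u|\le2|u_{j_0}|\le\eta$ and
$|v|\le2|v_{j_0}|\le\eta$. For fixed $\zeta\ne0$, both $u$ and $v$ are
holomorphic in $w\in D$. So $V\subset\Omega$ by the maximum principle.

No other section meets $V$. Indeed, for $j>j_0$ we have $|u_j/\theta|\le r/4$
on $\partial D$, and hence on $D$. For $j<j_0$ we have $|u_j/\theta|\ge4r$ on
$\partial D$. By the choice of $j_0$ this function has no zero in $D$, so the
same inequality holds on $D$.

Thus $V^*=V\setminus\{\zeta=w\}$ lies in $\Omega^*$, and it contains the
punctured annulus in question. Let $W$ be the bidisc
$\{|w|\le r,\ |\zeta|\le2r\}$ with the lines $\zeta=0$ and $\zeta=w$ removed.
Over $0<|\zeta|\le r/2$, the projection of $W$ to $\zeta$ is a bundle of
punctured discs, so $W$ deformation retracts onto $V^*$. By radial scaling, $W$
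is homotopy equivalent to the complement of two lines through the origin in
$\C^2$. Hence $\pi_1(V^*)=\Z^2$.
\end{proof}

\begin{lem}\label{second}
For $w\in\ell$, the map $\pi_1(A_w^*)\to\pi_1(\Omega^*)$ is surjective, and
$\pi_1(\Omega^*)$ is normally generated by the loops around the punctures of
$A_w^*$.
\end{lem}

\begin{proof}
Since the bundle over $\ell$ is trivial, we may work over $D$ and take
$w\in\partial D$. Let $Z\subset D$ consist of $0$ and the points over which two
of the sections meet. By Lemma \ref{estimates}(3), $Z$ is finite and misses
$\partial D$. Over $D\setminus Z$ the space $\Omega^*$ is a fiber bundle, and
it has the section $u=\eta$. Its fundamental group is therefore generated by
loops in the fiber and loops in this section. The fibers over $Z$ have real
codimension two, so the same loops generate $\pi_1(\Omega^*)$. By Lemma
\ref{estimates}(2), the section $u=\eta$ extends over all of $D$ inside
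$\Omega^*$. Loops in it are thus trivial, which proves surjectivity.

The same argument shows that $\pi_1(A_w)$ maps onto the fundamental group of
the part of $\Omega$ over $D$. The core of $A_w$ bounds the disc
\[
\{y_0=\bar x_0\,w/|w|,\ |x_0|^2\le r\},
\]
which lies in this part for large $n$. So this part is simply connected. It
follows that $\pi_1(\Omega^*)$ is normally generated by meridians of the
removed sections. Each section is a disc over $D$, so its meridians are
conjugate to the loop around the corresponding puncture of $A_w^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $w$ be the endpoint of $\ell$ with $|w|=\rho$. After passing to a
subsequence it converges to a point $s_*$. We take $F=\C^*/s_*^{\Z}$ to be the
fiber over $s_*$. The annulus $A_w$ converges to an annulus $A$ in the cover
$\C^*$ of $F$, and its punctures converge to the preimages of $F\cap S$ in $A$.
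Remove small discs around the punctures, so that all spaces are compact. Then
$(*)$ shows that the maps from $A_w^*$ and $P_w$ to $X_n\setminus C_n$ are
homotopic to their limits, which factor through $F^\circ$.

The limit of $P_w$ is the annulus $1/2\le|x_{j_0}|\le2$, punctured at
$x_{j_0}=1$. Since $\rho<1/4$, it embeds in $F$, and its image is a pair of
pants $Q_a$. So (i) follows from Lemma \ref{first}.

By Lemma \ref{second}, the image of $\pi_1(A_w^*)$ in $K_n$ is normally
generated, within itself, by the loops around the punctures. These loops are
conjugate to $c^{\pm1}$ in $K_n$. Hence the core of $A$ becomes trivial in the
quotient of $K_n$ by the normal closure of $c$. That group is a quotient of
$H_1(F)=\Z^2$, in which the core of $A$ is a primitive class. This proves (ii).
\end{proof}

\section{Curves on the plane blown up at nine points}\label{sec:rat}

\begin{proof}[Proof of Theorem \ref{rational}]
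Let $\mathcal M$ be the smooth irreducible variety parametrizing a smooth plane
cubic together with nine distinct ordered points on it. It dominates the space
of nine-tuples of points in $\P^2$. Blowing up the points gives a family of
simply connected surfaces over $\mathcal M$ with trivialized second homology.
There are countably many classes $\gamma$ with $-K\cdot\gamma=1$, so it is
enough to prove the theorem for one such class and a general point of
$\mathcal M$. As in the proof of Theorem \ref{general}, the locus where it
fails is constructible. Suppose that this locus contains a nonempty Zariski
open set.

Let $0\in\mathcal M$ be given by a smooth member of a general pencil of cubics
and the nine base points of the pencil. The surface $X_0$ is elliptic with $12$
nodal fibers, and $f=-K$. Over a neighborhood $T$ of $0$ there is a relative
meromorphic $2$-form with no zeros and with a simple pole along the proper
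transform of the cubic. This proper transform is disjoint from a neighborhood
$\mathcal N$ of the nodal fibers. For general $t\in T$ only one cubic passes
through the nine points, so $X_t$ has no effective divisor of class $f$ in
$\mathcal N$.

We can therefore choose general points $t_n\to0$ and curves $C_n$ of class
$\gamma$ which form an elliptic degeneration with $e=12$, where each $C_n$ has
geometric genus at most $11$ and a complement that is not simply connected.
This contradicts Theorem \ref{degthm}.
\end{proof}

For a nodal rational curve in Theorem \ref{rational} we have
$C^2-2\delta=-1$, so this case also lies outside the range of Theorem
\ref{nori}.

\begin{thebibliography}{99}

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, and A. Van de Ven,
\emph{Compact complex surfaces}, second edition, Springer, 2004.

\bibitem{BL} J. Bryan and N. C. Leung, \emph{The enumerative geometry of $K3$
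surfaces and modular forms}, J. Amer. Math. Soc. \textbf{13} (2000), 371--410.

\bibitem{Chen} X. Chen, \emph{A simple proof that rational curves on $K3$ are
nodal}, Math. Ann. \textbf{324} (2002), 71--104.

\bibitem{Ded} T. Dedieu, \emph{Severi varieties and self-rational maps of $K3$
surfaces}, Internat. J. Math. \textbf{20} (2009), 1455--1477.

\bibitem{Del} P. Deligne, \emph{Le groupe fondamental du compl\'ement d'une
courbe plane n'ayant que des points doubles ordinaires est ab\'elien},
S\'eminaire Bourbaki 1979/80, Lecture Notes in Math. \textbf{842}, Springer,
1981, 1--10.

\bibitem{Ful} W. Fulton, \emph{On the fundamental group of the complement of a
node curve}, Ann. of Math. \textbf{111} (1980), 407--409.

\bibitem{Huy} D. Huybrechts, \emph{Lectures on $K3$ surfaces}, Cambridge
University Press, 2016.

\bibitem{KM} S. Katz and D. R. Morrison, \emph{Gorenstein threefold
singularities with small resolutions via invariant theory for Weyl groups},
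J. Algebraic Geom. \textbf{1} (1992), 449--530.

\bibitem{KZ} J. Keum and D.-Q. Zhang, \emph{Fundamental groups of open $K3$
surfaces, Enriques surfaces and Fano $3$-folds}, J. Pure Appl. Algebra
\textbf{170} (2002), 67--91.

\bibitem{Lib} A. Libgober, \emph{Complements to ample divisors and
singularities}, arXiv:2108.02812.

\bibitem{Moi} B. Moishezon, \emph{Complex surfaces and connected sums of
complex projective planes}, Lecture Notes in Math. \textbf{603}, Springer,
1977.

\bibitem{Nori} M. V. Nori, \emph{Zariski's conjecture and related problems},
Ann. Sci. \'Ecole Norm. Sup. \textbf{16} (1983), 305--344.

\bibitem{Pin} H. Pinkham, \emph{R\'esolution simultan\'ee de points doubles
rationnels}, S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in
Math. \textbf{777}, Springer, 1980, 179--203.

\bibitem{SZ} I. Shimada and D.-Q. Zhang, \emph{Classification of extremal
elliptic $K3$ surfaces and fundamental groups of open $K3$ surfaces}, Nagoya
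Math. J. \textbf{161} (2001), 23--54.

\bibitem{Ver} J.-L. Verdier, \emph{Stratifications de Whitney et th\'eor\`eme
de Bertini--Sard}, Invent. Math. \textbf{36} (1976), 295--312.

\bibitem{YZ} S.-T. Yau and E. Zaslow, \emph{BPS states, string duality, and
nodal curves on $K3$}, Nuclear Phys. B \textbf{471} (1996), 503--512.

\bibitem{Zar} O. Zariski, \emph{On the problem of existence of algebraic
functions of two variables possessing a given branch curve}, Amer. J. Math.
\textbf{51} (1929), 305--328.

\end{thebibliography}
\end{document}
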